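\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Rp}{\mathbb R^+}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Ss}{\mathcal S}
\newcommand{\SP}[1]{\mathbb{SP}_l^u(h,#1)}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf A short proof of existence and uniqueness for\\
mean reflected SDEs with two constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short self-contained proof of the theorem of Falkowski and
S\l omi\'nski on strong existence and uniqueness for stochastic
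differential equations (SDEs) with mean reflection between two
c\`adl\`ag barriers. The barriers may touch, and the initial value need
only be integrable. The properties of the reflection term follow from
one two-sided inequality, and the equation is solved by one contraction
on an arbitrarily long time interval.
\end{abstract}

\section{Introduction}

This note concerns the equation
\begin{equation}\label{sde}
X_t=X_0+\int_0^t f(s,X_{s-})\,dM_s+\int_0^t g(s,X_{s-})\,dV_s+k_t,
\quad t\in\Rp,
\end{equation}
driven by a square integrable martingale $M$ and a process $V$ of
finite variation. The unknowns are the process $X$ and a deterministic
function $k$. The role of $k$ is to keep $Eh(t,X_t)$ between two
c\`adl\`ag barriers $l\le u$, and it may rise only at the lower barrier
and fall only at the upper one. Since the barriers may touch, $k$ can
have infinite variation.

Pathwise reflection in an interval is described by an explicit formula.
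It is due to Kruk, Lehoczky, Ramanan and Shreve \cite{KLRS} for constant
barriers and to Burdzy, Kang and Ramanan \cite{BKR} for c\`adl\`ag ones.
In \cite{BKR} the formula is checked by induction for step functions and
then extended by a closure theorem for uniform limits. Li \cite{Li}
treats nonlinear constraints by decomposing time into crossings between
the barriers, which have to be separated.

Mean reflection originates in the work of Briand, Elie and Hu \cite{BEH}
on backward equations. Forward equations with one barrier were studied
in \cite{BCGL,BGL}. Falkowski and S\l omi\'nski \cite[Theorem 4.3]{FS}
established strong existence and uniqueness for \eqref{sde} with
Lipschitz coefficients. Their proof takes the deterministic theory from
\cite{BKR,SW} and obtains a contraction on a short half-open interval.
It then computes the jump at the endpoint separately and restarts. A
short-time contraction is also used in the multidimensional
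Wiener--Poisson setting of \cite{JLM}.

We prove the theorem of \cite{FS} under its original hypotheses
(Theorem \ref{main}). No result on reflection is quoted, and there is no
approximation by step functions, no decomposition into crossings and no
restarting. Besides the basic properties of stochastic integrals, we use
only Banach's fixed point theorem and the maximal inequality
\eqref{leng}. The limit theorems and weak solutions of \cite{FS} are not
discussed.

Section 2 deals with mean reflection of a given process $Y$. We rewrite
the constraint as $a\le k\le b$, where $a_t,b_t$ are the roots of two
scalar equations. This device is taken from \cite{Li} and, for one
barrier, from \cite{BEH}. It gives Theorem 2.3 and Proposition 2.4 of
\cite{FS}.

In Section 3 we solve \eqref{sde}. The Picard map is a contraction on any
interval $[0,q]$ for a weighted norm built from two clocks, namely the
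sum of the predictable characteristics of $M,V$ and the expectation of
this sum. Weighted norms go back to Bielecki \cite{Bi}, and measuring
time by an increasing control process is a standard idea (see, e.g.,
\cite{MP,PPS}). What we add is the second clock, which handles the
reflection term. It also removes the need for a bound on increments that
is used in the restarting step of \cite{FS} but does not follow from the
hypotheses stated there (Example \ref{ex}).

The Appendix, which is independent of the rest, solves the deterministic
problem in half a page. The formula and the uniqueness argument are those
of \cite{BKR}. The simplification lies in the existence proof, which
reads regularity and minimality off the inequality \eqref{key}.

Throughout, $(\Omega,\mathcal F,(\mathcal F_t),P)$ satisfies the usual
conditions and $D$ is the set of c\`adl\`ag functions $\Rp\to\R$. We
write $\Dd$ for the class of adapted c\`adl\`ag processes $Y$ such that
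$\{Y_t:t\le q\}$ is uniformly integrable for each $q$. The predictable
quadratic variation of $M$ is $\langle M\rangle$, the variation process
of $V$ is $|V|$, and the predictable compensator of $|V|$ is
$\widetilde{|V|}$. Integrals $\int_0^t$ are over $(0,t]$, and
$\Delta k_t=k_t-k_{t-}$ with $\Delta k_0=0$. The symbols $\vee$ and
$\wedge$ denote maximum and minimum.

\section{The Skorokhod problem with mean reflection}

Fix $l,u\in D$ with $l\le u$. The function $h:\Rp\times\R\to\R$ is
subject to the following condition.
\begin{itemize}
\item[(H)] There are $\mu_h,\lambda_h,c_1,c_2>0$ such that for all
$s,t\in\Rp$ and all real $x\ge y$,
\[
|h(t,x)|\le\mu_h(1+|x|),\qquad |h(t,x)-h(s,x)|\le\lambda_h|t-s|,
\]
\[
c_1(x-y)\le h(t,x)-h(t,y)\le c_2(x-y).
\]
\end{itemize}

\begin{definition}[\cite{FS}]\label{defSP}
For an adapted c\`adl\`ag process $Y$ we write $(X,k)=\SP{Y}$ if
$X\in\Dd$, $k\in D$, $k_0=0$ and, for all $0\le t\le q$,
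\begin{itemize}
\item[\bf(i)] $X_t=Y_t+k_t$,
\item[\bf(ii)] $l_t\le Eh(t,X_t)\le u_t$,
\item[\bf(iii)] $k_q\le k_t$ if $Eh(s,X_s)>l_s$ for all $s\in(t,q]$,
and $\Delta k_t\le0$ if $Eh(t,X_t)>l_t$;\\
$k_q\ge k_t$ if $Eh(s,X_s)<u_s$ for all $s\in(t,q]$,
and $\Delta k_t\ge0$ if $Eh(t,X_t)<u_t$.
\end{itemize}
\end{definition}

For $Y\in\Dd$ put $F_t(x)=Eh(t,Y_t+x)$. By (H), the difference quotients
of $F_t$ lie in $[c_1,c_2]$, so $F_t$ is an increasing bijection of $\R$.
Define $a_t\le b_t$ by
\begin{equation}\label{roots}
F_t(a_t)=l_t,\qquad F_t(b_t)=u_t.
\end{equation}
Since $c_1|x-y|\le|F_t(x)-F_t(y)|$, for any function $G:\R\to\R$ we have
\begin{equation}\label{inv}
c_1|x-y|\le|F_t(x)-G(y)|+\sup_{\R}|F_t-G|,\quad x,y\in\R.
\end{equation}

\begin{theorem}\label{thmSP}
Let \textup{(H)} hold, $Y\in\Dd$ and $l_0\le Eh(0,Y_0)\le u_0$. There is
exactly one pair $(X,k)=\SP{Y}$, and
\begin{equation}\label{formula}
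k_t=\Big(0\vee\sup_{[0,t]}a\Big)\wedge
\inf_{0\le s\le t}\Big(b_s\vee\sup_{[s,t]}a\Big),\quad t\in\Rp.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{inv} with $G=F_s$,
\[
c_1|a_t-a_s|\le|l_t-l_s|+\lambda_h|t-s|+c_2E|Y_t-Y_s|.
\]
Uniform integrability makes $t\mapsto Y_t$ c\`adl\`ag in $L^1$, so
$a\in D$ by the Cauchy criterion. Likewise $b\in D$. Moreover
$a_0\le0\le b_0$, because $l_0\le F_0(0)\le u_0$.

For any $k\in D$ the process $X=Y+k$ is in $\Dd$ and
$Eh(t,X_t)=F_t(k_t)$. Thus $Eh(t,X_t)-l_t$ has the sign of $k_t-a_t$, and
$Eh(t,X_t)-u_t$ has the sign of $k_t-b_t$. Conditions (ii) and (iii) are
therefore exactly those of Theorem \ref{det} in the Appendix, which
gives the result.
\end{proof}

\begin{proposition}\label{lip}
Let $(h^i,Y^i,l^i,u^i)$, $i=1,2$, be as in Theorem \ref{thmSP}, with
common constants in \textup{(H)}. The corresponding reflection terms
satisfy, for every $t\in\Rp$,
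\[
c_1|k^1_t-k^2_t|\le c_2\sup_{s\le t}E|Y^1_s-Y^2_s|
+\sup_{[0,t]\times\R}|h^1-h^2|
+\sup_{[0,t]}\big(|l^1-l^2|\vee|u^1-u^2|\big).
\]
\end{proposition}

\begin{proof}
Formula \eqref{formula} involves only suprema and infima, so
\[
|k^1_t-k^2_t|\le\sup_{s\le t}\big(|a^1_s-a^2_s|\vee|b^1_s-b^2_s|\big).
\]
Now apply \eqref{inv} to $F^1_s$ and $G=F^2_s$, noting that
$|F^1_s-F^2_s|\le c_2E|Y^1_s-Y^2_s|+\sup_x|h^1(s,x)-h^2(s,x)|$.
\end{proof}

\begin{remark}
In the notation of \cite{FS}, $a=\bar l-EY$ and $b=\bar u-EY$. Hence
\eqref{formula} is formula (2.6) of that paper, with the innermost
infimum taken over $[s,t]$ as in its formula (5.1).
\end{remark}

\section{Strong solutions of mean reflected SDEs}

Let $X_0$ be integrable and $\mathcal F_0$-measurable. Let $M$ be a
c\`adl\`ag martingale and $V$ an adapted c\`adl\`ag process, with
$EM_t^2<\infty$ and $E|V|_t<\infty$ for all $t$.

\begin{definition}[\cite{FS}]
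A strong solution is a pair $(X,k)\in\Dd\times D$ which satisfies
\eqref{sde} and for which $(X,k)=\SP{X-k}$.
\end{definition}

The hypotheses of \cite{FS} on the coefficients and the drivers are as
follows.
\begin{itemize}
\item[(A1)] $f,g:\Rp\times\R\to\R$ are continuous, and
$|f(t,x)|+|g(t,x)|\le\mu(1+|x|)$ for some $\mu>0$ and all $t,x$.
\item[(A2)] $|f(t,x)-f(t,y)|+|g(t,x)-g(t,y)|\le c|x-y|$ for some $c>0$
and all $t,x,y$.
\item[(M)] $\langle M\rangle_t\vee\widetilde{|V|}_t\le m_t$ for all $t$,
where $m\in D$ is nondecreasing and $m_0=0$.
\end{itemize}

Condition (M) bounds the characteristics but not their increments. The
next example, which is not needed for the proof, shows that passing to
short time intervals need not improve the Lipschitz constant of the
Picard map.

\begin{example}\label{ex}
Let $\tau$ be $\mathcal F_0$-measurable and uniform on $(1,2)$. Take
$M=0$ and $V=\one_{[\tau,\infty)}$. Then $\widetilde{|V|}=V$, so (M)
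holds with $m=\one_{[1,\infty)}$, which is constant on $[1,2]$. For
$1\le s<t\le2$ the adapted process
$Z_r=\one_{\{s<\tau\le t\}}\one_{\{2r\ge s+\tau\}}$ vanishes on $[0,s]$,
and $E\int_s^tZ_{r-}\,dV_r=E\sup_{r\le t}|Z_r|>0$, however small $t-s$
is.
\end{example}

We recall from \cite[Chapter 1, Section 9, Theorem 5]{LS} that a locally
square integrable martingale $N$ with $N_0=0$ satisfies
\begin{equation}\label{leng}
E\sup_{t\le q}|N_t|\le3E\langle N\rangle_q^{1/2},\quad q\in\Rp.
\end{equation}

Fix $q>0$, and let $\Ss$ be the Banach space of adapted c\`adl\`ag
processes on $[0,q]$ with finite norm $E\sup_{t\le q}|Z_t|$. By a
\emph{clock} we mean a nondecreasing predictable c\`adl\`ag process $B$
on $[0,q]$ which starts at $0$ and is bounded by a constant. For a clock
$B$ and a c\`adl\`ag process $Z$ set
\[
Z^*_B(x)=\sup_{t\le q}|Z_t|\one_{\{B_t<x\}},\quad x\in\R,
\qquad\quad \|Z\|_B=\sup_{x>0}2^{-x}EZ^*_B(x).
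\]
If $B_q<x$ a.s., then
$2^{-x}E\sup_{t\le q}|Z_t|\le\|Z\|_B\le E\sup_{t\le q}|Z_t|$. So
$\|\cdot\|_B$ is an equivalent norm on $\Ss$.

\begin{lemma}\label{clock}
For every clock $B$, $Z\in\Ss$ and $x>0$,
\[
E\Big(\int_0^q\one_{\{B_s<x\}}Z_{s-}^2\,dB_s\Big)^{1/2}\le2^{x+1}\|Z\|_B.
\]
\end{lemma}

\begin{proof}
The measure $dB$ is the image of Lebesgue measure on $(0,B_q]$ under
$\tau(y)=\min\{s:B_s\ge y\}$. We have $B_{\tau(y)}\ge y$. Also
$|Z_{\tau(y)-}|\le Z^*_B(y)$, because $B<y$ before $\tau(y)$. As $Z^*_B$
is nondecreasing,
\[
\int_0^q\one_{\{B_s<x\}}Z_{s-}^2\,dB_s\le\int_0^xZ^*_B(y)^2\,dy
\le\Big(\sum_{j\ge0}Z^*_B(x-j)\Big)^2.
\]
Take square roots and use $EZ^*_B(x-j)\le2^{x-j}\|Z\|_B$.
\end{proof}

From now on (M) is in force. For parameters $\beta,\gamma>0$ put
\[
A=\langle M\rangle+\widetilde{|V|},\qquad\alpha_t=EA_t,\qquad
B=\beta A+\gamma\alpha.
\]
Since $A_q\le K:=2m_q$, both $B$ and $\gamma\alpha$ are clocks.

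\begin{lemma}\label{est}
Let $Z\in\Ss$ and $z\in D$. Let $\varphi,\psi$ be predictable, with
$|\varphi_s|+|\psi_s|\le|Z_{s-}|+|z_{s-}|$ on $(0,q]$. Then
$I=\int_0^\cdot\varphi\,dM+\int_0^\cdot\psi\,dV$ belongs to $\Ss$ and
\[
\|I\|_B\le C\big(\beta^{-1/2}\|Z\|_B+\gamma^{-1/2}\|z\|_{\gamma\alpha}\big),
\qquad C=6+2\sqrt K.
\]
\end{lemma}

\begin{proof}
Fix $x>0$. The process $\chi=\one_{\{B<x\}}$ is predictable, and
$\int_0^\cdot\chi\,dI$ is $I$ stopped strictly before the first time at
which $B\ge x$. Hence $I^*_B(x)\le\sup_{t\le q}|\int_0^t\chi\,dI|$. By
\eqref{leng} and the definition of the compensator, followed by the
Cauchy--Schwarz and Minkowski inequalities in $L^2(dA)$,
\begin{align*}
EI^*_B(x)&\le3E\Big(\int_0^q\chi_s\varphi_s^2\,dA_s\Big)^{1/2}
+E\int_0^q\chi_s|\psi_s|\,dA_s\\
&\le(3+\sqrt K)\Big[E\Big(\int_0^q\chi_sZ_{s-}^2\,dA_s\Big)^{1/2}
+E\Big(\int_0^q\chi_sz_{s-}^2\,dA_s\Big)^{1/2}\Big].
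\end{align*}
Since $dA\le\beta^{-1}dB$, Lemma \ref{clock} bounds the first term in
brackets by $2^{x+1}\beta^{-1/2}\|Z\|_B$. In the second term
$\chi\le\one_{\{\gamma\alpha<x\}}$ and $z$ is deterministic. By Jensen's
inequality and Lemma \ref{clock} for the clock $\gamma\alpha$, this term
is at most
\[
\Big(\int_0^q\one_{\{\gamma\alpha_s<x\}}z_{s-}^2\,d\alpha_s\Big)^{1/2}
\le2^{x+1}\gamma^{-1/2}\|z\|_{\gamma\alpha}.\qedhere
\]
\end{proof}

\begin{theorem}[{\cite[Theorem 4.3]{FS}}]\label{main}
Let \textup{(H)}, \textup{(A1)}, \textup{(A2)}, \textup{(M)} hold and let
$l_0\le Eh(0,X_0)\le u_0$. Then \eqref{sde} has exactly one strong
solution $(X,k)$, and $E\sup_{t\le q}|X_t|<\infty$ for every $q\in\Rp$.
\end{theorem}

\begin{proof}
Fix $q$ and consider the nonempty closed set
$\Ss_0=\{Y\in\Ss:Y_0=X_0\}$. For $Y\in\Ss_0$, extended as a constant
after $q$, let $k^Y$ be given by Theorem \ref{thmSP}. Put
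\[
\Phi(Y)=X_0+\int_0^\cdot f(s,Y_{s-}+k^Y_{s-})\,dM_s
+\int_0^\cdot g(s,Y_{s-}+k^Y_{s-})\,dV_s.
\]
By (A1) and (A2),
\begin{equation}\label{growth}
|f(s,y+x)|+|g(s,y+x)|\le c|y|+(\mu+c|x|),
\end{equation}
so $\Phi$ maps $\Ss_0$ into itself by Lemma \ref{est}.

Let $Y,Y'\in\Ss_0$, and write $Z=Y-Y'$, $z=k^Y-k^{Y'}$, $L=c_2/c_1$. If
$\gamma\alpha_t<x$, then $B_t<x+\beta K$ a.s., and Proposition \ref{lip}
gives
\[
|z_t|\le L\,E\sup_{s\le t}|Z_s|\le L\,EZ^*_B(x+\beta K)
\le L\,2^{x+\beta K}\|Z\|_B.
\]
Thus $\|z\|_{\gamma\alpha}\le L2^{\beta K}\|Z\|_B$. By (A2) and Lemma
\ref{est},
\[
\|\Phi(Y)-\Phi(Y')\|_B\le
\big(cC\beta^{-1/2}+cCL\,2^{\beta K}\gamma^{-1/2}\big)\|Y-Y'\|_B.
\]
Choose first $\beta$ and then $\gamma$ so that each term in parentheses
equals $1/4$. By Banach's theorem, $\Phi$ has a unique fixed point in
$\Ss_0$. By \eqref{formula}, $k^Y_t$ depends on $Y$ only through its
restriction to $[0,t]$, so the fixed points for different $q$ are
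restrictions of one process $Y$. Then $(Y+k^Y,k^Y)$ is a strong solution
with the stated integrability.

For uniqueness let $(X,k)$ be any strong solution and put $Y=X-k$. It
suffices to show that $Y\in\Ss$ for each $q$, since then $k=k^Y$ on
$[0,q]$ by Theorem \ref{thmSP}, and $Y$ is the fixed point of $\Phi$. Let
$Y^n$ be $Y$ stopped at $\inf\{t:|Y_t|\ge n\}$. The integrands in the
equation for $Y^n$ are bounded on $(0,q]$, so $Y^n\in\Ss$ by Lemma
\ref{est}. By \eqref{growth}, the same lemma applies with $Z=cY^n$ and
$z=\mu+c|k|$, and gives
\[
\|Y^n\|_B\le E|X_0|+\tfrac14\|Y^n\|_B+C\gamma^{-1/2}\|z\|_{\gamma\alpha}.
\]
So $(Y^n)$ is bounded in $\Ss$, and $Y\in\Ss$ by monotone convergence.
\end{proof}

\section{Appendix. The deterministic problem}

The following is the existence and uniqueness statement of
\cite[Theorem 2.6]{BKR}, with the input path absorbed into the barriers.

\begin{theorem}\label{det}
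Let $a,b\in D$, $a\le b$ and $a_0\le0\le b_0$. Then \eqref{formula}
defines the only $k\in D$ such that $k_0=0$, $a\le k\le b$ and, for all
$0\le t\le q$,
\begin{itemize}
\item[\bf(a)] $k_q\le k_t$ if $k>a$ on $(t,q]$, and $\Delta k_t\le0$ if
$k_t>a_t$;
\item[\bf(b)] $k_q\ge k_t$ if $k<b$ on $(t,q]$, and $\Delta k_t\ge0$ if
$k_t<b_t$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $b^\circ_0=0$ and $b^\circ_s=b_s$ for $s>0$. Then
$a\le b^\circ\le b$, and \eqref{formula} reads
\[
k_t=\inf_{0\le s\le t}\Big(b^\circ_s\vee\sup_{[s,t]}a\Big).
\]
Every term of this infimum is at least $a_t$, and the term $s=t$ equals
$b^\circ_t$. So $k_0=0$ and $a\le k\le b$. Let $t<q$. In the expression
for $k_q$, the terms with $s\le t$ have infimum $k_t\vee\sup_{(t,q]}a$,
and the others are at least $\inf_{(t,q]}b$. Therefore
\begin{equation}\label{key}
k_t\wedge\inf_{(t,q]}b\ \le\ k_q\ \le\ k_t\vee\sup_{(t,q]}a.
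\end{equation}
Since $a_t\le k_t\le b_t$, it follows that
$|k_q-k_t|\le\sup_{t\le s\le q}(|a_s-a_t|\vee|b_s-b_t|)$. Hence $k\in D$
by the Cauchy criterion.

Letting $t\uparrow q$ in \eqref{key} gives
$k_q\le k_{q-}\vee a_{q-}\vee a_q=k_{q-}\vee a_q$, which is the jump
condition in (a). For the other condition in (a), suppose that $k_q>k_t$.
By \eqref{key}, $a_r>k_t\ge a_t$ for some $r\in(t,q]$. Let
$\sigma=\min\{s\ge t:a_s\ge a_r\}$, where the minimum exists by right
continuity. Then $\sigma\in(t,q]$ and $\sup_{(t,\sigma]}a=a_\sigma>k_t$.
So \eqref{key} on $(t,\sigma]$ gives $k_\sigma\le a_\sigma$, and $k>a$
fails on $(t,q]$. This proves (a). Since \eqref{key} is invariant under
$(k,a,b)\mapsto(-k,-b,-a)$, (b) follows too.

For uniqueness we argue as in \cite{BKR}. Let $k,k'$ be two solutions,
and suppose that $d=k-k'$ is positive at $q$. Put
$t=\sup\{s\le q:d_s\le0\}$. Wherever $d>0$ we have $k>a$ and $k'<b$.
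Hence (a) and (b) give $d_t\ge d_q>0$. In particular $t>0$, and the jump
conditions give $d_{t-}\ge d_t>0$. Thus $d>0$ on $(t-\varepsilon,q]$ for
some $\varepsilon>0$, contrary to the choice of $t$. So $k\le k'$, and by
symmetry $k=k'$.
\end{proof}

\end{document}
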